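\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{The Spinorial Energy Functional: Collapse of Circle Bundles under the Gradient Flow}
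\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the bases of dimension at least two to which a circle bundle can collapse under the $S^1$-invariant spinor flow, with bounded geometry and convergent quotient metrics. They are the 2-sphere, the 4-torus and the K3 surface. This decides, for smooth collapse, a conjecture stated by Wittmann. Over the 2-sphere the collapsing Berger solutions depend on an angle, and we find the exact angle at which they lose stability. On one side of it, collapse persists under all small perturbations, without any symmetry and uniformly in the length of the fibers. Wittmann's solutions lie on the other side and are unstable.
\end{abstract}

\section{Introduction}
To a Riemannian metric $g$ and a unit spinor field $\varphi$ on a closed spin manifold $M$, Ammann, Weiß and Witt \cite{AWW} assign the \emph{spinorial energy}
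\[\E(g,\varphi)=\frac12\int_M|\nabla\varphi|^2dv^g.\]
They prove that its negative gradient flow, the \emph{spinor flow}, has a unique short time solution for every initial value. In dimension at least three the stationary points are the parallel spinors. Schiemanowski \cite{Sch} proved stability theorems for these and for certain volume-constrained minimizers. Homogeneous solutions were studied by Freibert, Schiemanowski and Weiß \cite{FSW}.

Wittmann \cite{Wit} found another kind of long time behavior. He starts the flow at a Berger metric on $S^3$ with short Hopf fibers and at the lift of a Killing spinor of $S^2$. The flow then reduces to two ordinary differential equations, the fibers shrink to points, and the base converges to a round sphere. He also states the conjecture that principal circle bundles with suitable metrics, short fibers and $S^1$-invariant spinors collapse to their base in general.

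We understand collapse in the way it occurs in these examples: the flow exists for all time, the fiber length tends to zero, the geometry stays bounded, and the quotient metrics converge (Definition \ref{def collapse}). Our first theorem says over which bases suitable initial values exist.

\begin{thma}[Classification] Suppose that an $S^1$-invariant spinor flow on a principal circle bundle collapses to its base $B$, where $\dim B\ge2$. Then the limit is a round 2-sphere, a flat 4-torus, or a hyperkähler K3 surface. All three manifolds occur.
\end{thma}

For every other base, for instance a surface of positive genus, the conjecture thus fails in this sense for all invariant initial values. Even on a Berger sphere with arbitrarily short fibers there are invariant spinors for which it fails (Corollary \ref{cor winding}).

Our second theorem concerns the base $S^2$. The lifted Killing spinors belong to a family parametrized by an angle $\vartheta$, which comes from the circle action on spinors over a surface \cite{AWWsurf}. They are the members with $\cos^2\vartheta=1$. We call the solutions within this family \emph{Berger solutions}, and we set
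\[\gamma_*:=\frac{3357-\sqrt{11222081}}{124}=0.0569\ldots\]

\begin{thmb}[Stability] Let $M$ be any principal circle bundle over $S^2$. If $\cos^2\vartheta<\gamma_*$ and the fibers are short, then every initial value in a $C^3$-neighborhood of the Berger data flows to a round 2-sphere in infinite time. No symmetry is assumed, and the size of the neighborhood does not depend on the fiber length. A collapsing Berger solution whose limit angle satisfies $\cos^2\vartheta>\gamma_*$ is unstable, even under $S^1$-invariant perturbations.
\end{thmb}

In particular, collapse to $S^2$ takes place for an open set of metrics and spinors on $S^3$, although all the solutions in \cite{Wit} that collapse to $S^2$ are unstable. The precise statements are Theorems \ref{main 1} and \ref{main 2}. We do not treat the borderline case $\cos^2\vartheta=\gamma_*$, nor the final behavior of the unstable perturbations. Theorem A makes no claim about limits that exist only after rescaling or after time-dependent diffeomorphisms of $B$.

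\subsection{Overview of the proof}
We regard an invariant solution as a flow on the base. For the Ricci flow this point of view was developed by Lott \cite{Lott}, and Knopf \cite{Knopf} used it to prove stability within the locally invariant class.

The proof of Theorem A follows the mean energy $\Lambda=\E/\vol(M)$. If $\Lambda$ does not tend to zero, its evolution equation forces $\dim B=2$ and produces a self-similar limit. A Bochner type identity shows that this limit is round. If $\Lambda$ tends to zero, the limit carries a parallel spinor. The deformation theory of such spinors \cite{AKWW} then shows that $\log\vol(B)$ changes at the approximate rate $\frac14(4-\dim B)\Lambda$. Collapse requires $\int\Lambda\,dt=\infty$, so $\dim B=4$.

For Theorem B we linearize at the product solution on $S^2\times S^1$. Spherical harmonics of degree at least two are stable for every angle, and degree one gives the threshold $\gamma_*$. We pass to the nonlinear flow in time steps of fixed length, adjusting the gauge and the reference solution after each step. Symmetry is not needed, because a function with bounded gradient is almost constant on a short fiber.

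\section{Preliminaries}
\subsection{The spinor flow}
Let $M$ be closed and connected, of dimension $n+1\ge3$. Spinors for different metrics are compared by the Bourguignon--Gauduchon connection \cite{BG}. A variation of $(g,\varphi)$ is then a pair $(\dot g,\dot\varphi)$, with squared norm $\int_M(|\dot g|^2+|\dot\varphi|^2)$. We write $Q=(Q_1,Q_2)$ for the negative gradient of $\E$. By \cite{AWW}, the flow preserves symmetries, $Q$ is orthogonal to all Lie derivatives, and $\E(a^2g,\varphi)=a^{n-1}\E(g,\varphi)$.

We denote by $\av$ the mean value over $M$, and set $\|\cdot\|^2:=\av|\cdot|^2$ and $\Lambda:=\frac12\|\nabla\varphi\|^2$. The scaling law and $\dot\E=-\int_M|Q|^2$ give
\begin{equation}\label{eq Lambda}
\av(\tr Q_1)=-\frac{n-1}{2}\Lambda,\qquad \frac{d}{dt}\log\vol(M)=-\frac{n-1}4\Lambda,\qquad \dot\Lambda=\frac{n-1}4\Lambda^2-\|Q\|^2.
\end{equation}
We need the following result of Ammann, Kröncke, Weiß and Witt. For surfaces it is an elementary fact about flat tori.

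\begin{theorem}[{\cite[Section 5]{AKWW}}]\label{thm AKWW}
Let $(B,h_\infty)$ be a closed spin manifold with a non-zero parallel spinor. Then all infinitesimal Ricci-flat deformations are integrable. That is, the Ricci-flat metrics near $h_\infty$ in the slice $\{\dv_{h_\infty}h=0\}$ form a finite-dimensional manifold, whose tangent space at $h_\infty$ is the kernel of the linearized Ricci tensor on the slice. The dimension of the space of parallel spinors is constant on this manifold.
\end{theorem}

\subsection{$S^1$-invariant spinors}
Let $M\to B^n$ be a principal circle bundle with generator $K$, carrying the pull-back of a spin structure of $B$. An invariant metric has the form $g=h+\ell^2\theta^2$, where $h$ is a metric on $B$, $\theta$ is a connection form with $\theta(K)=1$, and $\ell=|K|$. We set
\[u:=\log\ell,\qquad e_0:=K/\ell,\qquad e^0:=\ell\theta,\qquad\Phi:=\ell\,d\theta .\]
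An invariant spinor $\varphi$ corresponds to a section $\sigma$ of the spinor bundle of $TB\oplus\R e_0$, which consists of one or two copies of that of $B$. For horizontal $X$ we have (compare \cite{AB,Amm})
\begin{equation}\label{eq nabla}
\nabla_X\varphi=\nabla^h_X\sigma+\tfrac14e_0\cdot\iota_X\Phi\cdot\sigma,\qquad \nabla_{e_0}\varphi=\tfrac12du\cdot e_0\cdot\sigma+\tfrac14\Phi\cdot\sigma .
\end{equation}
Indeed, $g(\nabla_Xe_0,\cdot)=\frac12\iota_X\Phi$, and invariance means $\nabla_K\varphi=\frac14dK^\flat\cdot\varphi$. Let $\tau$ be the part of $\nabla\varphi$ formed by the two terms in \eqref{eq nabla} that do not contain $\Phi$.

\begin{definition}\label{def collapse}
An invariant solution of the spinor flow \emph{collapses to the base} if it exists for all $t\ge0$, if $\max\ell\to0$ and $h_t$ converges smoothly to a Riemannian metric $h_\infty$ as $t\to\infty$, and if $du$, $\Phi$ and $\nabla^h\sigma$ remain bounded together with all their covariant derivatives.
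\end{definition}

\begin{lemma}\label{lemma identities}
Let $\tr_H$ denote the trace over the horizontal space. Every invariant pair satisfies
\begin{equation}\label{eq scaling}
2\av(\tr_HQ_1)=(4-n)\Lambda-\av\langle\nabla\varphi,\tau\rangle .
\end{equation}
Moreover, with $C$ depending only on $n$ and a bound for $\max\ell/\min\ell$,
\begin{equation}\label{eq Bochner}
\|\Phi\|+\|du\|+\|\nabla^h\sigma\|\le C\sqrt\Lambda .
\end{equation}
\end{lemma}
\begin{proof}
Replace $h$ by $a^2h$ and keep $\ell,\theta,\sigma$. The energy becomes $\frac12\int_Ma^n|a^{-1}\tau+a^{-2}(\nabla\varphi-\tau)|^2dv^g$. Its derivative at $a=1$ equals $-2\int_M\tr_HQ_1$, which is \eqref{eq scaling}.

Next, take the real inner product of $\Ric(K)\cdot\varphi=-2\sum_ie_i\cdot R(K,e_i)\varphi$ with $K\cdot\varphi$ and integrate by parts once. With Bochner's formula for Killing fields we obtain
\[\int_M|\nabla K|^2=\int_M\Ric(K,K)\le C\int_M\big(|K||\nabla K||\nabla\varphi|+|K|^2|\nabla\varphi|^2\big).\]
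Since $|\nabla K|^2=\ell^2(\frac12|\Phi|^2+2|du|^2)$, this bounds $\Phi$ and $du$. Then \eqref{eq nabla} bounds $\nabla^h\sigma$.
\end{proof}

\subsection{Spinors and coframes in dimension three}
The group $\mathrm{Spin}(3)$ acts simply transitively on unit spinors. If $\dim M=3$, a pair $(g,\pm\varphi)$ is therefore the same as an oriented orthonormal frame $(E_1,E_2,E_3)$ inducing the given spin structure. We also use the dual coframe $\eta\colon TM\to\R^3$. There is an endomorphism field $\Gamma$ with
\[\nabla_XE_a=\Gamma X\times E_a,\qquad\nabla_X\varphi=\tfrac12\Gamma X\cdot\varphi,\qquad\E=\tfrac18\int_M|\Gamma|^2 .\]
We write variations as $\dot g=2p$, $\dot\varphi=\frac12r\cdot\varphi$, so that $\dot E_a=-pE_a+r\times E_a$. Whenever we work with coframes, we change the unit of time and use $16Q$ in place of $Q$. This is the negative gradient of
\begin{equation}\label{eq gradient}
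\tfrac12\int_M|\Gamma|^2\qquad\text{for the metric}\qquad\int_M\big(|p|^2+\tfrac1{16}|r|^2\big).
\end{equation}
The flow commutes with constant rotations of $\eta$.

Define a matrix $T$ by $*d\eta^a=\sum_bT_{ab}\eta^b$. The structure equations give $|\Gamma|^2=\langle\mathcal BT,T\rangle$ with $\mathcal BT:=T-\frac14(\tr T)I$. For $\dot\eta=P\eta$, the metric in \eqref{eq gradient} is $\int_M\langle\mathcal A^{-1}P,P\rangle$ with $\mathcal AP:=P^{\rm sym}+32P^{\rm skew}$. Both $\mathcal A$ and $\mathcal B$ are positive definite. The flow thus has the form
\begin{equation}\label{eq coframe flow}
\partial_t\eta=P(\eta)\eta,\qquad P(\eta)=-\mathcal A\curl(\mathcal BT)+(\text{terms quadratic in }T),
\end{equation}
where $\curl$ acts on rows.

\section{Solutions of the spinor flow on circle bundles}
Both main results use the explicit form of the invariant flow over a surface, so we derive it first.

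Let $n=2$, let $J=e_0\times$ be the complex structure of $B$, and write $\Phi=f\,dv^h$. We identify vectors with 1-forms. We put $\curl X:=-\dv JX$ and $\dv_\ell:=\ell^{-1}\circ\dv\circ\,\ell$. For an endomorphism $S$, we set $\dv S:=\sum_i(\nabla_{e_i}S)e_i$, and $S^\circ$ is its symmetric trace-free part. Our Laplacian is $\Delta=\dv\grad$.

An invariant frame is a frame of $TB\oplus\R e_0$. Define an endomorphism $S$ of $TB$ and a 1-form $b$ by
\[\nabla^h_XE_a=(SX+b(X)e_0)\times E_a .\]
Differentiating again gives the Gauss and Codazzi equations, with $\kappa$ the curvature of $h$:
\begin{equation}\label{eq GC}
\kappa=\det S-\curl b,\qquad\dv(SJ)=JSJb .
\end{equation}
Up to conventions, these equations and the terms in \eqref{eq reduced} involving only $S$ and $b$ appear in \cite{AWWsurf}. Set $\tilde S:=S-\frac f2I$ and $N:=\frac34f-\frac12\tr S$. By \eqref{eq nabla}, we have $\Gamma X=\tilde SX+b(X)e_0$ for horizontal $X$, and $\Gamma e_0=\frac f2e_0-J\grad u$. Hence
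\[|\Gamma|^2=|S|^2+|b|^2-f\tr S+\tfrac34f^2+|du|^2 .\]
We split an invariant variation into functions $\dot u,\chi,\omega$, vector fields $m,\xi$ and a symmetric trace-free tensor $q$ on $B$:
\[p(e_0,e_0)=\dot u,\qquad p(e_0,\cdot)|_{TB}=m,\qquad p|_{TB}=\chi I+q,\qquad r=\xi+Jm+\omega e_0 .\]

\begin{lemma}\label{lemma reduced}
In orthonormal frames of $B$ transported by the Bourguignon--Gauduchon connection,
\begin{equation}\label{eq variation}
\begin{aligned}
\dot S&=\nabla\xi+\omega JS-S(\chi+q)-b(\cdot)J\xi,\\
\dot b&=\grad\omega+J(\grad\chi-\dv q)+S^TJ\xi-(\chi+q)b,\\
\dot f&=(\dot u-2\chi)f+2\ell\curl(m/\ell).
\end{aligned}
\end{equation}
With $D:=\dv_\ell\tilde S+\frac f2Jb$, the flow \eqref{eq coframe flow} is given by
\begin{equation}\label{eq reduced}
\begin{gathered}
\dot u=\Delta u+|du|^2-\tfrac12|\Gamma|^2-Nf,\qquad 2\chi=Nf-\dv_\ell(Jb),\\
q=\big(S^T\tilde S+b\otimes b+du\otimes du+\ell^{-1}\nabla(\ell Jb)\big)^\circ,\qquad \omega=16\dv_\ell b+8f\tr(JS),\\
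m=\tfrac12JD+\ell^{-2}J\grad(\ell^2N),\qquad\xi+Jm=16D .
\end{gathered}
\end{equation}
\end{lemma}
\begin{proof}
We have $\ell\dot\theta=2m$, which gives $\dot f$. A frame $(e_1,e_2,e_0)$ adapted to the moving splitting satisfies $\dot e_i=-(\chi+q)e_i-2m(e_i)e_0$ and $\dot e_0=-\dot ue_0$. Relative to it, the $E_a$ rotate with angular velocity $\tilde r=r-Jm=\xi+\omega e_0$. This changes $\Gamma^h:=S+b\,e_0$ by $\nabla^h\tilde r+\tilde r\times\Gamma^h$. The variation of the Levi-Civita connection of $h$ adds $J(\grad\chi-\dv q)$ to $b$, and the motion of the argument adds $-\Gamma^h\circ(\chi+q)$. This proves \eqref{eq variation}.

The first variation of $\frac12\int_B\ell|\Gamma|^2$ is
\[\int_B\ell\Big((\tfrac12\dot u+\chi)|\Gamma|^2+\langle\tilde S,\dot S\rangle+\langle b,\dot b\rangle+N\dot f+\langle du,d\dot u\rangle-\langle(\chi+q)du,du\rangle\Big).\]
Insert \eqref{eq variation} and integrate by parts. The terms containing $\xi$ and $m$ become
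\[-\int_B\ell\Big(\langle D,\xi+Jm\rangle+\langle JD+2\ell^{-2}J\grad(\ell^2N),m\rangle\Big).\]
Compare these and the coefficients of $\dot u,\chi,q,\omega$ with the metric \eqref{eq gradient}, whose integrand is $\dot u^2+2\chi^2+|q|^2+2|m|^2+\frac1{16}(\omega^2+|\xi+Jm|^2)$. This gives \eqref{eq reduced}.
\end{proof}

\subsection{Berger solutions}\label{sect Berger}
Let $x\colon M\to S^2\subset\R^3$ be a principal circle bundle, and let $\theta_0$ be a connection whose curvature is a constant $k_0$ times the area form. For $\rho,\varepsilon>0$ and $\vartheta\in\R$ we define the \emph{Berger coframe}
\[\eta_{\rho,\vartheta,\varepsilon}:=-\rho(\cos\vartheta\;x\times dx+\sin\vartheta\;dx)+\varepsilon\,x\,\theta_0 .\]
It has $h=\rho^2g_{S^2}$, $\ell=\varepsilon$, $S=\rho^{-1}e^{\vartheta J}$, $b=0$ and $f=k_0\varepsilon/\rho^2$. By Lemma \ref{lemma reduced} the flow preserves this family, with
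\begin{equation}\label{eq ODE}
\dot\rho=\frac38\rho f^2-\frac12f\cos\vartheta,\qquad\dot\vartheta=-\frac{16f\sin\vartheta}\rho,\qquad\frac{\dot\varepsilon}\varepsilon=-\frac1{\rho^2}+\frac{2f\cos\vartheta}\rho-\frac98f^2 .
\end{equation}
After division by $\varepsilon$, the vector field $(\dot\rho,\dot\vartheta,\dot\varepsilon)$ is smooth up to $\{\varepsilon=0\}$ and transverse to it. So for small $\varepsilon$ these \emph{Berger solutions} collapse to the base, the total change of $\rho$ and $\vartheta$ is $O(\varepsilon)$, and every limit angle occurs. For $M=S^3$ and $\sin\vartheta=0$, the system \eqref{eq ODE} is the one solved in \cite{Wit}, up to the factor $16$ in time. The functions $\alpha,\beta$ used there are $\varepsilon$ and $2\rho$.

\subsection{A classification theorem}
\begin{theorem}[Classification]\label{main 1}
Let $B$ be a closed connected spin manifold of dimension $n\ge2$. If an invariant spinor flow on a principal circle bundle over $B$ collapses to the base, then $(B,h_\infty)$ is a round 2-sphere, a flat 4-torus, or a K3 surface with a hyperkähler metric.

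Conversely, such solutions exist on every circle bundle over $S^2$, and on some circle bundles over $T^4$ and over the K3 surface.
\end{theorem}

We need one lemma for each of the two possible behaviors of $\Lambda$.

\begin{lemma}\label{lemma rigidity}
Let $n=2$ and let $\lambda>0$ be a constant. Suppose that $\tr S$ is constant and that
\[|S|^2+|b|^2=2\lambda,\quad\dv S=0,\quad\dv b=\curl b=0,\quad(S^TS+b\otimes b+\nabla Jb)^\circ=0 .\]
Then $\kappa=\det S=\lambda$.
\end{lemma}
\begin{proof}
In an oriented orthonormal frame we identify $TB$ with $\mathbb C$ and put $\partial:=\frac12(\nabla_1-i\nabla_2)$, $\db:=\frac12(\nabla_1+i\nabla_2)$. Write $SX=zX+w\bar X$. Here $z=z_1+iy$ is a function with $z_1$ constant, and $w$ is a section of $TB\otimes_{\mathbb C}TB$. The hypotheses and \eqref{eq GC} give $\kappa=|z|^2-|w|^2$ and
\begin{gather}
2|z|^2+2|w|^2+|b|^2=2\lambda,\label{eq density}\\
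\partial b=0,\qquad\db b=2i\bar zw+\tfrac i2b^2,\qquad\partial w=-i\db y,\qquad4\db y=zb-w\bar b .\label{eq first order}
\end{gather}
Let $\Xi:=\im(w\bar b^2)$. Applying $\partial$ to the last equation and using \eqref{eq first order}, we find
\[\Delta y=-2y|w|^2-\tfrac12\Xi+\tfrac i2z_1(|b|^2+4|w|^2).\]
The left side is real. So if $z_1\ne0$, then $b=w=0$ and the lemma follows.

Now let $z=iy$. Applying $\db$ to \eqref{eq density} yields
\[2\bar w\,\db w=H:=-ib\big(y^2-\tfrac12|w|^2+\tfrac12|b|^2\big)-\tfrac32yw\bar b .\]
By \eqref{eq density}, the bracket equals $\frac32y^2+\frac34|b|^2-\frac\lambda2$. Using this and \eqref{eq first order}, we compute
\begin{align*}
\partial H&=-3y^2|w|^2-\tfrac98y^2|b|^2+\tfrac38|w|^2|b|^2-\tfrac38|b|^4-\tfrac32y\Xi,\\
2\bar w\,\db\partial w&=\tfrac12\bar w\big(b\,\db y+y\,\db b+i\bar b\,\db w\big)\\
&=y^2|w|^2+\tfrac14y^2|b|^2-\tfrac14|w|^2|b|^2+\tfrac18|b|^4+\tfrac34y\Xi .
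\end{align*}
On the other hand $\partial\db w-\db\partial w=\kappa w$, so $\partial H=2|\db w|^2+2\bar w\,\db\partial w+2\kappa|w|^2$. Together these give
\[0=2|\db w|^2+\kappa\big(2|w|^2+\tfrac58|b|^2\big)+\tfrac34y^2|b|^2+\big(4y^2|w|^2+\tfrac94y\Xi+\tfrac12|b|^4\big).\]
Since $|\Xi|\le|w||b|^2$ and $(\frac94)^2<8$, the last bracket is non-negative and vanishes only if $b=yw=0$. At a point where $\kappa=y^2-|w|^2\ge0$ we conclude that $b=w=0$, and hence $\kappa=\lambda$. The set $\{\kappa\ge0\}$ is therefore open and closed.

If it were empty, $w$ would have no zeros. Then $B$ would be a torus with $\kappa<0$, contradicting the Gauss--Bonnet theorem.
\end{proof}

\begin{lemma}\label{lemma parallel}
Suppose that a solution collapses to the base and $\Lambda\to0$. Then $h_\infty$ has a non-zero parallel spinor. For every $\delta>0$ there is $C_\delta$ such that, for all large $t$,
\[|\av\langle\nabla\varphi,\tau\rangle|\le\delta\Lambda+C_\delta\|Q\|^2 .\]
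\end{lemma}
\begin{proof}
The ratio $\max\ell/\min\ell$ is bounded, so on invariant sections $\|\cdot\|$ is uniformly equivalent to the norm of $L^2(B,h_\infty)$. By \eqref{eq Bochner} and interpolation, $\Phi$, $du$ and $\nabla^h\sigma$ tend to zero smoothly. Every sequence $t_j\to\infty$ thus has a subsequence along which $\sigma$ converges smoothly to a parallel unit section $\sigma_\infty$. This proves the first claim.

If the second claim fails for some $\delta$, we can choose such a sequence with $|\av\langle\nabla\varphi,\tau\rangle|>\delta\Lambda+j\|Q\|^2$ at time $t_j$. The left side is $O(\Lambda)$, so $\|Q\|=o(\sqrt\Lambda)$. By the slice theorem \cite{Ebin}, after diffeomorphisms tending to the identity we may assume $\dv_{h_\infty}h_{t_j}=0$.

Use the Bourguignon--Gauduchon identification and the projection onto $\sigma_\infty^\perp$ as a chart centered at $(h_\infty,\sigma_\infty)$. Let $y_j$ represent $(h,\sigma)$ at time $t_j$. In this chart $\Theta(y):=\nabla^h\sigma$ is a quasilinear first order operator. By \cite{BG}, its linearization is
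\[\Theta'(0)(\dot h,\dot\sigma)(X)=\nabla_X\dot\sigma+\tfrac14\sum_{i\ne k}(\nabla_{e_i}\dot h)(X,e_k)\,e_i\cdot e_k\cdot\sigma_\infty .\]
Together with $\dv\dot h$, it has injective symbol. Indeed, if the symbol vanishes at a covector $\mathsf n\ne0$, then $\dot h(\mathsf n)=0$ and $\mathsf n(X)\dot\sigma+\frac14\mathsf n\cdot\dot h(X)\cdot\sigma_\infty=0$. Taking $X=\mathsf n$ gives $\dot\sigma=0$, and then $\dot h=0$.

By Theorem \ref{thm AKWW}, the zeros of $\Theta$ in the slice form a finite-dimensional manifold $\mathcal P$ near $0$. Its tangent space is the whole kernel of $\Theta'(0)$ on the slice. To see this, note that an element of the kernel solves the linearized Ricci equation. After subtracting a tangent vector of $\mathcal P$, it has $\dot h=0$ and $\dot\sigma$ parallel, and so is itself tangent to $\mathcal P$.

Write $y_j=y_j^0+v_j$ with $y_j^0\in\mathcal P$ and $v_j\perp T_0\mathcal P$. Both terms tend to zero smoothly, and the elliptic estimate gives $\|v_j\|_{H^1}\le C\|\Theta'(0)v_j\|$. Both $\Theta(y_j)=\Theta(y_j)-\Theta(y_j^0)$ and $\Theta'(y_j)v_j$ differ from $\Theta'(0)v_j$ by $o(\|v_j\|_{H^1})$ in $L^2$. With \eqref{eq Bochner} it follows that
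\[\|v_j\|_{H^1}\le C\sqrt\Lambda,\qquad\|\Theta'(y_j)v_j-\Theta(y_j)\|=o(\sqrt\Lambda).\]

At time $t_j$, vary $(h,\sigma)$ by $v_j$, vary $u$ by $u-\av u$, and fix $\theta$. This variation has norm $O(\sqrt\Lambda)$. By \eqref{eq nabla}, and since $\Phi,du\to0$ uniformly, it changes $\nabla\varphi$ by $\tau+o(\sqrt\Lambda)$ in $L^2$. As $\nabla\varphi\to0$ uniformly, the first variation of $\E$, divided by $\vol(M)$, is $\av\langle\nabla\varphi,\tau\rangle+o(\Lambda)$. But it is also $O(\|Q\|\sqrt\Lambda)=o(\Lambda)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main 1}]
Along a collapsing solution, $Q$ and its covariant derivatives are bounded by \eqref{eq nabla}. Hence $\partial_t^2h$ is bounded. Since $h_t$ converges, $\partial_th$ tends to zero uniformly, and $\partial_th$ is the horizontal part of $Q_1$. Put
\[a:=\av Q_1(e_0,e_0),\qquad\mathcal R:=\|Q_1-a\,e^0\otimes e^0\|^2+\|Q_2\|^2=\|Q\|^2-a^2 .\]
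Then \eqref{eq Lambda} gives $a=-\frac{n-1}2\Lambda+o(1)$ and
\begin{equation}\label{eq monotone}
\dot\Lambda=-\frac{(n-1)(n-2)}4\Lambda^2-\mathcal R+o(1).
\end{equation}

\textbf{Case $\Lambda_+:=\limsup\Lambda>0$:} Choose $t_j\to\infty$ with $\Lambda(t_j)\to\Lambda_+$. For fixed $s>0$, \eqref{eq monotone} shows first that $\Lambda\to\Lambda_+$ uniformly on $[t_j-s,t_j]$. It then shows that $n=2$ and that the integral of $\mathcal R$ over this interval tends to zero.

Translate time by $t_j$. A subsequence of the data $(h,\sigma,u-\av u,f)$ converges smoothly on compact subsets of $B\times(-\infty,0]$. In the limit, the expressions \eqref{eq reduced} satisfy
\[\chi=\omega=0,\qquad q=0,\qquad m=\xi=0,\qquad\dot u=-\lambda,\]
for a constant $\lambda>0$. By \eqref{eq variation}, $\dot f=-\lambda f$. Since $f$ is bounded on $(-\infty,0]$, it vanishes.

The gradient is orthogonal to the Lie derivative along the horizontal lift of $\grad u$. In the limit this says $\lambda\int_Be^u|du|^2=0$, so $u$ is constant on $B$. Now \eqref{eq reduced} reduces to the hypotheses of Lemma \ref{lemma rigidity}. Thus $h_\infty$ is a round metric on $S^2$.

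\textbf{Case $\Lambda\to0$:} By the Poincaré inequality, the mean values of $\tr_HQ_1$ over $B$ and over $M$ differ by $O(\|du\|\|Q\|)$. Lemma \ref{lemma identities} therefore gives
\[\frac d{dt}\log\vol(B)=\frac{4-n}4\Lambda-\frac14\av\langle\nabla\varphi,\tau\rangle+O(\sqrt\Lambda\|Q\|).\]
By Lemma \ref{lemma parallel} and \eqref{eq Lambda}, for large $t$,
\[\Big|\frac d{dt}\log\vol(B)-\frac{4-n}4\Lambda\Big|\le\frac1{16}\Lambda+C\|Q\|^2\le\frac18\Lambda-C\dot\Lambda .\]
If $n\ne4$, integration and the convergence of $h_t$ give $\int^\infty\Lambda\,dt<\infty$. Then $\vol(M)$ has a positive limit by \eqref{eq Lambda}, contrary to $\ell\to0$. So $n=4$. A closed 4-manifold with a parallel spinor is hyperkähler for one of its orientations, and hence is a flat torus or a K3 surface \cite{Besse}.

\textbf{Existence:} Over $S^2$ we have the Berger solutions. Let $B$ be a flat 4-torus or a projective K3 surface, with a hyperkähler metric $h$ having a Kähler form $\Omega$ such that $[\Omega]/2\pi$ is integral. On K3 this uses Yau's theorem, see \cite{Besse}. Take $d\theta=\Omega$, let $\ell$ be constant, and let $\sigma$ be a parallel unit spinor in the half-spinor bundle $\Sigma^+$ on which $\Omega$ acts non-trivially.

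All data on $B$ are parallel, so $Q$ is a $\mathrm{Spin}(4)$-equivariant algebraic function of $(\Phi,\sigma)$. One factor $\mathrm{SU}(2)\subset\mathrm{Spin}(4)$ fixes $\Phi$ and $\sigma$, and hence $Q$. It follows that $Q_1$ is a constant linear combination of $h$ and $e^0\otimes e^0$, and that $Q_2$ is a parallel section of $\Sigma^+$.

By \eqref{eq nabla}, $\Lambda=\ell^2/4$ for every such $\sigma$, so $Q_2=0$. Since $\tau=0$ and $n=4$, \eqref{eq scaling} shows that the coefficient of $h$ vanishes. Thus only $\ell$ moves, and \eqref{eq Lambda} gives $\dot\ell=-\frac3{16}\ell^3$. This solution collapses to the base.
\end{proof}

\begin{corollary}\label{cor winding}
For every metric $\rho^2g_{S^2}+\varepsilon^2\theta_0^2$, and in particular for every Berger sphere, there is an invariant unit spinor such that the flow does not collapse to the base.
\end{corollary}
\begin{proof}
The reflection $\mathsf R=\operatorname{diag}(1,1,-1)$ of $S^2$ lifts to a diffeomorphism $\iota$ of $M$ reversing $K$ and $\theta_0$. The coframe $\bar\eta=\eta_{\rho,0,\varepsilon}$ satisfies $\iota^*\bar\eta=-\mathsf R\bar\eta$.

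Choose a smooth $A\colon S^2\to\mathrm{SO}(3)$ with $A(\mathsf Rx)=\mathsf RA(x)\mathsf R$ which, near the equator, is the rotation about the third axis by twice the longitude. This is possible because that loop is contractible. The coframe $\eta=A\bar\eta$ has the given metric and satisfies $\iota^*\eta=-\mathsf R\eta$. The flow preserves this identity. So $\nu:=\eta(e_0)\colon S^2\to S^2$ commutes with $\mathsf R$ at all times, and maps the equator to itself with degree three.

If the flow collapsed, we would be in the first case of the preceding proof. Along a subsequence, $\nu$ would converge smoothly, with $\det S>0$ in the limit. Since $|d\nu(X)|=|SX|$, the limit would be a local diffeomorphism of $S^2$, hence injective. This contradicts the degree on the equator.
\end{proof}

\subsection{A stability theorem}
Fix a principal circle bundle $M\to S^2$. We write a coframe near a Berger coframe $\bar\eta$ as $(I+U)\bar\eta$ with $U\colon M\to\R^{3\times3}$. Let $\|U\|_k$ be the sum of the suprema of $U$ and of its derivatives of order at most $k$ along the frame $\bar E_a$ of $\bar\eta$. By parabolic rescaling we may normalize the radius of the base.

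\begin{theorem}[Stability]\label{main 2}
Let $\gamma_*$ be the smaller root of $62\gamma^2-3357\gamma+191$, and let $\vartheta_0\in\R$.
\begin{itemize}
\item[(i)] If $\cos^2\vartheta_0<\gamma_*$, there is $\delta>0$ with the following property. For all $0<\varepsilon\le\delta$ and all smooth $U$ with $\|U\|_3\le\delta$, the flow $\eta(t)$ starting at $(I+U)\eta_{1,\vartheta_0,\varepsilon}$ exists for all time. There are diffeomorphisms $\Psi_t$ with
\[\Psi_t^*\eta(t)=(I+U_t)\eta_{\rho_t,\vartheta_t,\varepsilon_t},\]
where $\varepsilon_t$ and every $\|U_t\|_k$ tend to zero exponentially, $\vartheta_t$ converges, and $\rho_t\to\rho_\infty>0$. In particular $(M,g_t)$ converges in the Gromov--Hausdorff sense, with bounded curvature, to the round sphere of radius $\rho_\infty$. If $U$ is invariant, the flow collapses to the base.
\item[(ii)] If $\cos^2\vartheta_0>\gamma_*$, consider any collapsing Berger solution with limit angle $\vartheta_0$. There is $\delta>0$ such that every $C^\infty$-neighborhood of its initial value contains an invariant coframe whose flow satisfies $\max\ell\ge(1+\delta)\min\ell$ at some time.
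\end{itemize}
\end{theorem}

\begin{remark}
Berger solutions have constant fiber length, so the deviation in (ii) cannot be removed by changing their parameters. Part (ii) applies to every solution of \cite{Wit} that collapses to $S^2$, since these have $\cos^2\vartheta_0=1$.
\end{remark}

Our model is the solution $\eta_{1,\vartheta_0,e^{-t}}$ on the trivial bundle, where $f=0$. Put $\alpha:=e^{i\vartheta_0}=c+is$. From now on the subscripts $1,2$ of a complex quantity denote its real and imaginary parts, and $\grad z:=\grad z_1+J\grad z_2$. For a perturbation of the model we write
\[S=e^{\vartheta_0J}(I+Z),\qquad Z=z_1+z_2J+Z^\circ,\qquad\dv Z^\circ=\grad v .\]
On $S^2$, the last equation identifies symmetric trace-free tensors with complex functions $v$ that have no spherical harmonics of degree $0$ or $1$.

\begin{lemma}\label{lemma spectrum}
At the model, the linearized equations for $(z,v,u,f)$ split according to the degree $l$ of spherical harmonics. For $l\ge2$ all eigenvalues have negative real part. For $l=1$ the coefficient matrix has four simple real eigenvalues. Three are negative, and the fourth has the sign of $c^2-\gamma_*$. If it is positive, its eigenvector has $u\ne0$.
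\end{lemma}
\begin{proof}
Let $z,v\in\mathbb C$ and $u,f\in\R$ be the coefficients of one real harmonic, and let $\mu=l(l+1)$. We abbreviate
\begin{gather*}
Y:=z+v+u-\tfrac12\bar\alpha f,\qquad G:=\mu(z-v)+2u-\bar\alpha f,\qquad\psi:=\tfrac34f-\re(\alpha z)-2cu,\\
R:=Y-\tfrac12G=2v-\tfrac{\mu-2}2(z-v),\qquad\zeta:=\tfrac{33}2Y+\bar\alpha\psi .
\end{gather*}
The linearized Codazzi equation is $Jb=\grad(z-v)$. Also, $\dv(\nabla\grad z)^\circ=-\frac{\mu-2}2\grad z$. Linearizing \eqref{eq reduced}, we obtain
\begin{gather*}
\chi=\tfrac12G_1-u,\qquad\omega=-16G_2,\qquad\dv q=\grad R,\qquad D=\grad(\alpha Y),\\
m=J\grad(\tfrac12\alpha Y+\psi),\qquad\xi=\grad(\alpha\zeta).
\end{gather*}
With \eqref{eq variation} and the equation for $u$, this gives
\begin{equation}\label{eq linear}
\begin{aligned}
\dot z&=-\tfrac\mu2\zeta-\tfrac12G_1+u-16iG_2,&\qquad\dot v&=-\tfrac{\mu-2}2\zeta-R,\\
\dot u&=-\mu u-2z_1+2cf,&\dot f&=-f-\mu\re(\alpha Y)-2\mu\psi .
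\end{aligned}
\end{equation}

\textbf{Case $l\ge2$:} Consider the quadratic forms
\begin{align*}
F_0&:=\mu|z-v|^2+\tfrac{4\mu}{\mu-2}|v|^2+2\re\big(\bar z(2u-\bar\alpha f)\big)+\mu u^2-4cuf+\tfrac34f^2,\\
F_1&:=\mu u^2+\tfrac12f^2 .
\end{align*}
The first two terms of $F_0$ add up to at least $\frac{4\mu}{\mu+2}|z|^2\ge3|z|^2$. Minimizing over $z$ gives $F_0+F_1\ge\frac{32}3u^2-\frac83|uf|+\frac{11}{12}f^2$. It follows that $F_0+F_1$ is positive definite.

The partial gradients of $\frac12F_0$ with respect to $z,v,u,f$ are $G$, $\frac{2\mu}{\mu-2}R$, $-\dot u$ and $\psi$. Hence
\begin{align*}
-\tfrac12\dot F_0={}&\dot u^2+\tfrac{2\mu}{\mu-2}|R|^2+\tfrac12G_1^2+16G_2^2-uG_1+\psi f\\
&+\mu\big(\tfrac{33}2|Y|^2+2\psi\re(\alpha Y)+2\psi^2\big).
\end{align*}
Using $2z=Y+\frac1\mu G-(1+\frac2\mu)(u-\frac12\bar\alpha f)$, we also find
\begin{gather*}
-\tfrac12\dot F_1=\mu W+\mu uY_1+uG_1-\tfrac12f\re(\alpha G),\\
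W:=\big(\mu-1-\tfrac2\mu\big)u^2-\big(3-\tfrac2\mu\big)cuf+\tfrac12f^2 .
\end{gather*}
In the sum, $uG_1$ cancels. We estimate the other mixed terms by
\begin{gather*}
2\psi\re(\alpha Y)\ge-\psi^2-|Y|^2,\qquad uY_1\ge-15|Y|^2-\tfrac1{60}u^2,\\
\mu\psi^2+\psi f\ge-\tfrac1{4\mu}f^2,\qquad\tfrac12|G|^2-\tfrac12|f||G|\ge-\tfrac18f^2 .
\end{gather*}
Since $\mu\ge6$, the result is
\[-\tfrac12(\dot F_0+\dot F_1)\ge2|R|^2+\tfrac\mu2|Y|^2+\mu\big(W-\tfrac1{60}u^2-\tfrac1{36}f^2\big).\]
The last bracket is at least $\frac{93}{20}u^2-\frac83|uf|+\frac{17}{36}f^2$ if $\mu=6$, and at least $10u^2-3|uf|+\frac{17}{36}f^2$ if $\mu\ge12$. Both are positive definite. Finally, $u=f=Y=R=0$ implies $z=v=0$. So $F_0+F_1$ is a strict Lyapunov function.

\textbf{Case $l=1$:} Here $v=0$, $G=2Y$ and $\psi=\frac14f-cu-\re(\alpha Y)$. In the variables $(Y_1,Y_2,u,f)$, the system \eqref{eq linear} has the matrix
\[\begin{pmatrix}-\frac{39}2&0&s^2&\frac74c\\[2pt]0&-\frac{97}2&sc&-\frac34s\\[2pt]-2&0&0&c\\2c&-2s&4c&-2\end{pmatrix}.\]
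With $\gamma=c^2$, its characteristic polynomial is
\[\lambda^4+70\lambda^3+\frac{4329-32\gamma}4\lambda^2+\frac{7853-1998\gamma}4\lambda+191-3357\gamma+62\gamma^2 .\]
For $0\le\gamma\le1$ it is negative at $-30$, positive at $-10$ and negative at $-1$. So it has three simple roots below $-1$ and one above. The latter has the sign opposite to that of the constant term, which is the sign of $\gamma-\gamma_*$.

If an eigenvector for $\lambda>0$ had $u=0$, the first and third rows would give $(\lambda+16)cf=0$. As $c\neq0$, we would get $f=0$ and then $Y=0$, which is impossible.
\end{proof}

To treat the nonlinear flow we use DeTurck's trick, as in \cite{AWW}. Given a Berger solution $\bar\eta(t)$, we consider the following equation for $\eta=(I+U)\bar\eta$:
\begin{equation}\label{eq DeTurck}
\partial_t\eta=P(\eta)\eta+\mathcal L_X\eta,\qquad X:=\sum_{a,b}\bar E_b\big((\mathcal A^{-1}U)_{ab}\big)\bar E_a .
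\end{equation}
Its solutions differ from spinor flows by diffeomorphisms, which commute with the circle action if $U$ is invariant. It is a quasilinear system for $U$, and $U=0$ is a solution.

The system is strongly parabolic for small $U$. Indeed, by \eqref{eq coframe flow}, its symbol at $U=0$ and at a covector $\mathsf n\ne0$, applied to $V$ and paired with $\mathcal A^{-1}V$, is
\[-\langle\mathcal B(\mathsf n\times V),\mathsf n\times V\rangle-|(\mathcal A^{-1}V)\mathsf n|^2 ,\]
where the cross product acts on rows. If this vanishes, the rows of $V$ are multiples of $\mathsf n$ and $(\mathcal A^{-1}V)\mathsf n=0$. Then $\langle\mathcal A^{-1}V,V\rangle=0$, so $V=0$.

Let $L$ be the linearization of \eqref{eq DeTurck} at the model, restricted to invariant $U$. It is a time-independent elliptic operator on $S^2$. We let $\mathcal X:=C^3(S^2,\R^{3\times3})$.

Regard $V\in\mathcal X$ as a variation of the model. By \eqref{eq variation}, it changes $(Z,u,f)$ by
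\[\big(e^{-\vartheta_0J}\nabla\xi+\omega J-\chi-q,\ \dot u,\ 2\curl m\big).\]
Let $\mathcal IV$ be this triple with the mean values of $z$ and $u$ removed. The mean value of $f$ is already zero. A right inverse $\mathcal J$ of $\mathcal I$ is given by
\[\xi=0,\qquad\omega J-\chi-q=Z,\qquad\dot u=u,\qquad m=\tfrac12J\grad\Delta^{-1}f .\]

Since $Z$, $du$ and $f$ vanish on the model, $\mathcal I$ annihilates Lie derivatives along invariant vector fields. It also annihilates variations of the three Berger parameters. These span its kernel. Indeed, a horizontal field $X$ produces $\xi=e^{\vartheta_0J}X$, so we may assume $\xi=0$. Then $q=0$, the functions $\chi,\omega,\dot u$ are constant, and $m$ is closed. Thus $m=\frac12da$ for a function $a$, and this variation is produced by the field $ae_0$. Consequently, for smooth $V$,
\begin{equation}\label{eq decomposition}
V=\mathcal J\mathcal IV+(\text{Lie derivative along }X_V)+(\text{variation of }\log\rho,\vartheta,\log\varepsilon),
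\end{equation}
where all terms, and $X_V$, depend linearly and $C^\infty$-continuously on $V$.

For $t>0$ we define
\[\mathcal M_t:=\mathcal J\mathcal Ie^{tL}\colon\mathcal X\to\mathcal X .\]
Because $\mathcal I$ annihilates the DeTurck term, $\mathcal Ie^{tL}V$ solves \eqref{eq linear} in every degree $l\ge1$. Hence $\mathcal M_t\mathcal M_{t'}=\mathcal M_{t+t'}$. The operators $\mathcal M_t$ are smoothing, and so compact. They commute with the action $V(x)\mapsto AV(A^{-1}x)A^{-1}$ of $\mathrm{SO}(3)$. Their generalized eigenspaces for non-zero eigenvalues are thus finite-dimensional and split according to degree. The non-zero spectrum of $\mathcal M_t$ therefore consists of the numbers $e^{\lambda t}$, with $\lambda$ an eigenvalue from Lemma \ref{lemma spectrum}.

\begin{lemma}\label{lemma step}
For every $t_*\ge1$ there are $\delta_0,C,C_k>0$ with the following property. Let $U$ be smooth, let $\hat U$ be its average over the fibers, and assume
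\[\delta:=|\rho-1|+|\vartheta-\vartheta_0|+\varepsilon+\|U\|_3\le\delta_0 .\]
Then the solution $U(t)$ of \eqref{eq DeTurck} with $\bar\eta(0)=\eta_{\rho,\vartheta,\varepsilon}$ and $U(0)=U$ exists on $[0,t_*+1]$, and
\begin{equation}\label{eq smoothing}
\|U(t)\|_k\le C_k\|U\|_3\qquad(1\le t\le t_*+1).
\end{equation}
Up to a diffeomorphism, the spinor flow at time $t_*$ equals $(I+U')\eta_{\rho',\vartheta',\varepsilon'}$, where
\[\|U'-\mathcal M_{t_*}\hat U\|_3\le C\sqrt\delta\,\|U\|_3,\qquad|\rho'-\rho|+|\vartheta'-\vartheta|\le C(\varepsilon+\|U\|_3),\qquad\varepsilon'\le\tfrac12\varepsilon .\]
If $U$ is invariant, the diffeomorphism commutes with the circle action.
\end{lemma}
\begin{proof}
The structure functions of $\bar E_a$ are smooth functions of $x\in S^2$ and $(\rho,\vartheta,\varepsilon)$, up to and including $\varepsilon=0$, where they are those of the trivial bundle. The same holds for the coefficients of \eqref{eq DeTurck} when it is written in this frame.

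Over each of finitely many discs covering $S^2$, unwrap the fiber and use $\varepsilon$ times the angle as the vertical coordinate. In these charts, the frames $\bar E_a(t)$ for $0\le t\le t_*+1$ are uniformly non-degenerate and bounded with all derivatives. The Schauder estimates for parabolic systems \cite[Chapter VII]{LSU} and the interpolation inequalities therefore hold with constants independent of $\varepsilon$. For small $\delta_0$, the usual contraction argument gives a solution on $[0,t_*+1]$ whose parabolic $C^{2+1/2}$-norm is at most $C\|U\|_3$. Interior estimates give \eqref{eq smoothing}.

The linear part of \eqref{eq DeTurck} commutes with averaging over the fibers. On invariant functions its coefficients differ from those of $L$ by $O(\delta)$. The remaining terms are at least quadratic in $U(t)$. So $(\partial_t-L)\hat U(t)=O(\delta\|U\|_3)$ in the parabolic $C^{1/2}$-norm. Moreover $|U(t)-\hat U(t)|\le C\varepsilon\|U(t)\|_1$, as the fibers have length $O(\varepsilon)$. With $V:=e^{t_*L}\hat U$, we obtain $\|U(t_*)-V\|_0\le C\delta\|U\|_3$. Interpolation with the $C^6$-bounds gives
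\[\|U(t_*)-V\|_3\le C\sqrt\delta\,\|U\|_3 .\]

Now apply \eqref{eq decomposition} to $V$. Transfer $X_V$ to $M$ by keeping its frame components. Pull back the solution by the time-one map of $-X_V$, and change the parameters of $\bar\eta(t_*)$ by the last term of \eqref{eq decomposition}. To first order, this subtracts the last two terms of \eqref{eq decomposition} from $U(t_*)$. The errors are either quadratic or due to the $O(\delta)$ difference between the coefficients on $M$ and on the model. Since $U(t_*)$ and $X_V$ are $O(\|U\|_3)$ in every $C^k$, these errors are $O(\delta\|U\|_3)$ in $C^3$.

This proves the estimate for $U'$. The estimates for the parameters follow from \eqref{eq ODE}, which gives in particular $\varepsilon'=e^{-t_*}(1+O(\delta))\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main 2}]
\textbf{Proof of (i):} By Lemma \ref{lemma spectrum} and compactness, $\mathcal M_1$ has spectral radius less than one. Choose $t_*\ge1$ such that $\mathcal M_{t_*}$ has norm at most $\frac18$. After decreasing $\delta_0$, Lemma \ref{lemma step} gives $\|U'\|_3\le\frac12\|U\|_3$.

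We iterate the lemma. After $j$ steps, $\|U_j\|_3\le2^{-j}\|U\|_3$ and $\varepsilon_j\le2^{-j}\varepsilon$. The total change of $\rho$ and $\vartheta$ is at most $2C(\varepsilon+\|U\|_3)$. If $\varepsilon$ and $\|U\|_3$ are small enough, the hypothesis of the lemma thus holds at every step. The flow exists for all time and the parameters converge. By \eqref{eq smoothing}, all norms of $U_t$ decay exponentially, also at intermediate times.

If $U$ is invariant, all diffeomorphisms commute with the circle action. By \eqref{eq reduced}, $\partial_th=2(\chi h+q)$ and its covariant derivatives decay exponentially. So $h_t$ converges smoothly to a metric. The other conditions of Definition \ref{def collapse} follow from the bounds on $U_t$.

\textbf{Proof of (ii):} Rescale so that the limit radius is one. Let $\lambda>0$ be the positive eigenvalue from Lemma \ref{lemma spectrum}. There is an invariant splitting $\mathcal X=\mathcal X^+\oplus\mathcal X^-$ such that $\dim\mathcal X^+=3$, $\mathcal M_t=e^{\lambda t}$ on $\mathcal X^+$, and $\mathcal M_1$ has spectral radius less than one on $\mathcal X^-$. Choose $t_*\ge1$ such that $e^{\lambda t_*}\ge3$ and $\mathcal M_{t_*}$ has norm at most one on $\mathcal X^-$. We measure invariant $U$ in the fixed norm $\|\cdot\|_3$ of the model, to which the norms for nearby parameters are uniformly equivalent.

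For $0\ne V\in\mathcal X^+$, the variation $\langle Vx,x\rangle$ of $u$ is a non-zero harmonic of degree one. Its oscillation is therefore at least $c_0\|V\|_3$ for some $c_0>0$. Consider the cone
\[\mathcal C:=\{U^++U^-\in\mathcal X:\ \|U^-\|_3\le\tfrac18c_0\|U^+\|_3\}.\]
Since $\ell=\varepsilon|(I+U)x|$, every small $U\in\mathcal C$ satisfies
\begin{equation}\label{eq oscillation}
\log\max\ell-\log\min\ell\ge\tfrac12c_0\|U^+\|_3 .
\end{equation}
For $U\in\mathcal C$, Lemma \ref{lemma step} gives
\[\|U'^+\|_3\ge(3-C\sqrt{\delta_0})\|U^+\|_3,\qquad\|U'^-\|_3\le(\tfrac18c_0+C\sqrt{\delta_0})\|U^+\|_3 .\]
After decreasing $\delta_0$, each step therefore preserves $\mathcal C$ and at least doubles $\|U^+\|_3$.

Fix $\delta_1\ll\delta_0$. Start with parameters within $\delta_1$ of $(1,\vartheta_0,0)$ and with $U\in\mathcal C$, $0<\|U^+\|_3\le\delta_1$. As long as $\|U_j^+\|_3\le\delta_1$, the total change of the parameters is bounded by two geometric sums and is $O(\delta_1)$. So the iteration continues until $\delta_1<\|U_j^+\|_3\le C\delta_1$. At that time \eqref{eq oscillation} gives $\max\ell\ge e^{c_0\delta_1/2}\min\ell$.

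It remains to reach the cone from time zero. Choose $t_0$ such that the parameters of the given Berger solution at time $t_0$ are within $\delta_1$ of $(1,\vartheta_0,0)$. The linearization of \eqref{eq DeTurck} along this solution, restricted to invariant $U$, commutes with the action of $\mathrm{SO}(3)$. On the isotypic component containing $\mathcal X^+$ it is a linear ordinary differential equation in a finite-dimensional space of smooth functions. Solving it backwards, we find a solution $V(t)$ on $[0,t_0]$ with $0\ne V(t_0)\in\mathcal X^+$.

For small $a>0$, the solution of \eqref{eq DeTurck} with initial value $aV(0)$ exists on $[0,t_0]$ and equals $aV(t_0)+O(a^2)$ in $C^3$ at time $t_0$. This is a small non-zero element of $\mathcal C$. Since $\delta_1$ does not depend on $a$, the theorem follows.
\end{proof}

\end{document}
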